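# Sub-recoil dark states and growth of the phase-space density in D₁ gray-molasses cooling of ⁶Li

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that two-frequency gray molasses on the D₁ line of any alkali atom contains three-dimensional velocity-selective dark states, provided that the two frequencies share one spatial pattern. These states leak through the second excited hyperfine level. In ⁶Li the leak is large and no choice of beams removes it, but a circularly polarized beam at 813 nm suppresses it. Treating the motion quantum mechanically, we prove that without the leak the peak phase-space density grows at least in proportion to the number of photons scattered by captured atoms. For weak light we obtain an explicit lower bound on the gain, which is 4.9 for a gas at 80 μK and rises linearly with the initial temperature. The results concern sub-recoil peaks in an idealized homogeneous gas.

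---

Experiments with degenerate Fermi gases start from laser cooling, and the phase-space density reached at that stage largely decides how many atoms survive evaporation. For lithium, gray molasses on the D₁ line has become a standard choice. After its demonstration in ⁴⁰K [1] and ⁷Li [2], Burchianti *et al.* [3] used it to cool $10^9$ atoms of ⁶Li to 40 μK, reached 80 μK inside a dipole trap, and evaporated to $T/T_F<0.1$. Later molasses experiments reported 44 μK [4] and 41 μK [5], and narrow-line cooling reached 33 μK [6]. A semiclassical simulation with the full level structure gave 20 μK [4]. All these values lie well above the recoil temperature $T_R=\hbar^2k^2/mk_B=7.1$ μK.

The recoil limit can be passed by velocity-selective coherent population trapping [7], which works together with Sisyphus friction [8]. It requires a dark state that is also an eigenstate of the kinetic energy. Ol'shanii and Minogin found such a state in three dimensions for a $J=1\to1$ transition by taking the wave function proportional to the light field [9], and it was exploited in helium [10]. For alkali atoms, a one-dimensional two-frequency scheme was proposed in Ref. [11]. Caldwell *et al.* argued that off-resonant excitation leaves no stable dark states in Λ-enhanced molasses of molecules, and used a single frequency instead [12].

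In this paper we extend the construction of Ref. [9] to the two-frequency D₁ molasses of every alkali atom, including those with half-integer angular momenta. We compute the leak of the resulting states exactly, show how to suppress it in ⁶Li, and bound from below the population that they collect. To our knowledge these states and bounds are new. The work is analytical and does not claim an experimental record.

We set $\hbar=1$. Both $S_{1/2}$ and $P_{1/2}$ consist of an electronic spin 1/2 and a nuclear spin $I\ge1$, and the dipole operator between them is proportional to the electronic Pauli vector $\boldsymbol\sigma$. The cooling and repumping lights are on Raman resonance and share the pattern $\boldsymbol\Omega(\mathbf r)$. In the rotating frame, absorption is described by

$$V=\boldsymbol\sigma\cdot\boldsymbol\Omega(\mathbf r)\,W,\qquad \boldsymbol\Omega=\sum_j\boldsymbol\Omega_je^{i\mathbf k_j\cdot\mathbf r},\qquad W=\sum_Fw_F\Pi_F. \tag{1}$$

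Here $|\mathbf k_j|=k$, $\boldsymbol\Omega_j\perp\mathbf k_j$, $\Pi_F$ projects on a ground hyperfine level, and $w_F>0$ is the amplitude of the light that addresses it. A common pattern requires the beat note of the two lights to have the same phase in all beams at the cloud. For ⁶Li the optical paths must therefore agree modulo $c/(228\text{ MHz})=1.31$ m. In the simulations of Ref. [4] these phases were random.

At low saturation the excited states can be eliminated [13], giving

$$\dot\rho=-i(H\rho-\rho H^\dagger)+\sum_{F,\mathbf e}\int d^2\hat\kappa\;J\rho J^\dagger, \tag{2}$$

$$H=K+V^\dagger RV,\qquad J=\sqrt{\Gamma/8\pi}\;e^{-i\boldsymbol\kappa\cdot\mathbf r}\,\Pi_F\,\boldsymbol\sigma\cdot\mathbf e\,RV .$$

In these expressions $K=p^2/2m$, and the emitted photon has wave vector $\boldsymbol\kappa$ and real polarization $\mathbf e\perp\boldsymbol\kappa$. The matrix $R=(\Delta-H_e+i\Gamma/2)^{-1}$ contains the detuning $\Delta$ and the excited hyperfine Hamiltonian $H_e$. Equation (2) includes recoil and Sisyphus forces for light shifts of any size compared with $E_R=k^2/2m$. It omits the one-photon Doppler shift, the action of each light on the other ground level, the D₂ line, external fields and reabsorption.

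Let $P$ project on the excited states that the light addresses, for example one hyperfine level, and let $Q=1-P$. For any constant vector $\chi$ in the range of $Q$, consider the ground-state wave function

$$\psi_\chi(\mathbf r)=W^{-1}\,\boldsymbol\sigma\cdot\boldsymbol\Omega(\mathbf r)\,\chi . \tag{3}$$

*For every set of beams and every ratio of cooling to repumping intensity, $\psi_\chi$ is an eigenstate of $K$ that does not couple to the addressed states.* Indeed, every momentum in $\psi_\chi$ has modulus $k$, and the Pauli identity gives

$$K\psi_\chi=E_R\psi_\chi,\qquad V\psi_\chi=(\boldsymbol\Omega\cdot\boldsymbol\Omega)\,\chi,\qquad PV\psi_\chi=0 . \tag{4}$$

The scalar product is taken without complex conjugation. A boost by $\mathbf q$ splits the kinetic energies of the components by $\mathbf q\cdot(\mathbf k_j-\mathbf k_l)/m$, so non-coplanar beams select all three velocity components. For ⁶Li cooled on $F'=3/2$, Eq. (3) gives two states, labeled by the sublevels of $F'=1/2$. The cancellation involves neither $\Delta$ nor the excited-state light shift of a dipole trap.

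Equation (4) also gives the leak exactly. If the other level lies $\Delta_{\rm hf}$ below the addressed one and $\|\chi\|=1$, the state scatters at the rate

$$\gamma_\chi=\frac{\Gamma}{(\Delta+\Delta_{\rm hf})^2+\Gamma^2/4}\;\frac{\langle|\boldsymbol\Omega\cdot\boldsymbol\Omega|^2\rangle}{\langle|\psi_\chi|^2\rangle}, \tag{5}$$

where the brackets denote spatial averages. For ⁶Li, $\Delta_{\rm hf}=2\pi\times26$ MHz. At the detuning $5.4\,\Gamma$ of Ref. [3], the Lorentzian in Eq. (5) is 0.30 times that of the addressed level, so the states are hardly dark. For ⁸⁷Rb at a similar detuning the ratio is about $10^{-3}$.

*If the field contains two non-collinear beams, no state is dark to both excited levels.* Since $\det(\boldsymbol\sigma\cdot\boldsymbol\Omega)=-\boldsymbol\Omega\cdot\boldsymbol\Omega$ is analytic in $\mathbf r$, such a state requires $\boldsymbol\Omega\cdot\boldsymbol\Omega\equiv0$. The convex hull of the wave vectors has an edge joining two non-antipodal points $\mathbf k_j$ and $\mathbf k_l$. All wave vectors lie on a sphere, so each of $2\mathbf k_j$, $2\mathbf k_l$ and $\mathbf k_j+\mathbf k_l$ is a sum of two of them in only one way. The corresponding Fourier coefficients give $\boldsymbol\Omega_j\cdot\boldsymbol\Omega_j=\boldsymbol\Omega_l\cdot\boldsymbol\Omega_l=\boldsymbol\Omega_j\cdot\boldsymbol\Omega_l=0$. Orthogonal null vectors in $\mathbb C^3$ are parallel, and a null vector is transverse to only one real axis. Hence $\mathbf k_j\parallel\mathbf k_l$, a contradiction.

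The remedy for ⁶Li is to change the excited spectrum. Shifts of excited levels by auxiliary light have been used in other cooling schemes [14,15]. Here we use a $\sigma^+$ beam of Rabi frequency $\Omega_c$ on the $2P_{1/2}\to3S_{1/2}$ transition at 813 nm. Let $|\pm\rangle$ denote $m_J=\pm1/2$ along this beam, which couples only the excited states $|-\rangle$. We take $P=|+\rangle\langle+|$, which Eq. (4) allows. Eliminating $3S_{1/2}$ adds $-\Omega_c^2Y/4$ to $R^{-1}$, where $Y=QYQ$ is the block of the $3S_{1/2}$ resolvent reached by the light. Decay makes the imaginary part of $Y$ negative definite on the range of $Q$, so $Y$ is invertible there. Block inversion then gives

$$R=R_0+O(\Omega_c^{-2}),\qquad R_0=P(\Delta-PH_eP+i\Gamma/2)^{-1}P. \tag{6}$$

*The leak parameter $\varepsilon=\|R-R_0\|$ thus falls inversely with the 813-nm intensity.* In the limit there are three stationary dark states, one for each nuclear sublevel. For $W=1$ they have the familiar form of a three-level Λ system. Decay through $3S_{1/2}$ adds positive emission terms to Eq. (2), which can be dropped from lower bounds. With the reduced matrix element $2.43\,ea_0$ [16], an intensity of 1 kW/cm² gives $\Omega_c\simeq2\pi\times1.6$ GHz. This is 0.16 W in a 100-μm waist.

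We now show that these states are filled. Take a homogeneous gas and six beams along $\pm x,\pm y,\pm z$, in either of two configurations:

- **(A)** The atom is dressed as above and $\langle+|\boldsymbol\sigma\cdot\boldsymbol\Omega_j\ne0$ for each beam. This holds for any polarizations when the 813-nm beam is not along a molasses axis.
- **(B)** $P$ is an excited hyperfine level and the beams are linearly polarized.

In both cases $R_0$ is defined by Eq. (6), and $\varepsilon=\|R-R_0\|$. The density matrix decomposes into Bloch matrices $\rho_{\mathbf q}$ on the momenta $\mathbf q+k\mathbb Z^3$, normalized so that their eigenvalues are occupation numbers. Let $H_0$ be $H$ at $\mathbf q=0$ and $\varepsilon=0$. Let $\Pi_D$ project on its eigenspace of energy $E_R$, which contains the $\psi_\chi$. The phase-space density of the dark states is $n(\mathbf q,t)=\operatorname{Tr}\Pi_D\rho_{\mathbf q}(t)$.

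In a quantum trajectory of Eq. (2), a photon is emitted from the normalized excited amplitude $\phi\propto RV\psi$. Fix any energy $E_*$, and call the photon *cold* if $\langle\phi|K|\phi\rangle\le E_*$ and $\|P\phi\|^2\ge1/2$. The second condition is automatic for $\varepsilon=0$. Let $N(t_1,t_2)$ be the mean number of cold photons emitted per unit volume between $t_1$ and $t_2$, with none before $t=0$.

*In units $k=m=1$, there are positive constants $c,t_0,\tau,\delta$, depending only on the beams, $R_0$ and $E_*$, such that for every initial state and almost every $\mathbf q$ with $q^2+\varepsilon<\delta$,*

$$n(\mathbf q,t)\ \ge\ c\,N\!\left(t-\frac{\tau}{q^2+\varepsilon},\;t-t_0\right). \tag{7}$$

To prove this, we first bound the loss from the dark states. If $H_0\psi=E_R\psi$, the imaginary part of $\langle\psi|H_0|\psi\rangle$ gives $PV\psi=0$, and therefore $H_0^\dagger\psi=E_R\psi$. The converse holds in the same way. So $\Pi_D$ commutes with $H_0$. Since $H_0$ has compact resolvent, $H_0^\dagger-E_R$ has a bounded inverse on the complement of $\Pi_D$. Define

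$$h=\Pi_D\,\mathbf q\cdot\mathbf p\,\Pi_D,\qquad S=-(H_0^\dagger-E_R)^{-1}(1-\Pi_D)\,\mathbf q\cdot\mathbf p\,\Pi_D .$$

The Bloch Hamiltonian is $H_{\mathbf q}=H_0+\mathbf q\cdot\mathbf p+O(q^2+\varepsilon)$, so

$$(H_{\mathbf q}^\dagger-E_R)(\Pi_D+S)=(\Pi_D+S)h+O(q^2+\varepsilon).$$

Evolution between emissions is a contraction and $S=O(q)$. Duhamel's formula gives, for $u\ge0$,

$$\big\|\Pi_De^{-i(H_{\mathbf q}-E_R)u}-e^{-ihu}\Pi_D\big\|\le C\,[\,q+(q^2+\varepsilon)u\,]. \tag{8}$$

The operator $h$ is Hermitian, so the dark population survives for a time of order $1/(q^2+\varepsilon)$.

Next we show, for $\varepsilon=0$, that the dark states can always be reached. A *history* is a finite sequence of emissions and waiting times. Let $\mathcal Z$ be the set of ground Bloch states for which every history ending at $\mathbf q=0$, including the empty one, gives zero overlap with $\Pi_D$. For each $\mathbf q$ it is a closed subspace invariant under $e^{-iHt}$, and every $J$ maps $\mathcal Z$ into itself.

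The operator $V^\dagger R_0V$ is a linear combination of the $J$ with $\boldsymbol\kappa=\mathbf k_j$, which describe emission into the laser modes. It therefore preserves $\mathcal Z$, and by the Trotter formula so does $e^{-iKt}$. Call a momentum $\mathbf p$ *generic* if the numbers $|\mathbf p+\mathbf G|$, $\mathbf G\in k\mathbb Z^3$, are all distinct. This excludes only countably many planes. At generic momenta, each plane-wave component of a state in $\mathcal Z$ lies in $\mathcal Z$.

Call an excited plane wave with spin vector $\eta=P\eta\ne0$ *lost* if every emission to a generic momentum leaves it in $\mathcal Z$. Suppose that some amplitude $\phi=P\phi\ne0$ cannot reach the dark states. Then one of its plane-wave components, of momentum $\mathbf p$, is lost. Combine its emission channels $F$ with coefficients $1/w_F$, and follow the absorption from beam $j$. Applying one more $J$ and separating plane waves shows that the wave of momentum $\mathbf p-\boldsymbol\kappa+\mathbf k_j$ and spin

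$$\eta'=R_0\,\boldsymbol\sigma\cdot\boldsymbol\Omega_j\;\boldsymbol\sigma\cdot\mathbf e\,\eta \tag{9}$$

is also lost, provided that $\mathbf p-\boldsymbol\kappa$ is generic and $\eta'\neq0$.

For almost every $\boldsymbol\kappa$, some $\mathbf e\perp\boldsymbol\kappa$ makes the map (9) invertible. In case (A), $\langle+|\boldsymbol\sigma\cdot\boldsymbol\Omega_j\,\boldsymbol\sigma\cdot\mathbf e|+\rangle$ is a nonzero linear form in $\mathbf e$. In case (B) we may take $\boldsymbol\Omega_j$ real, and $P\boldsymbol\sigma\cdot\boldsymbol\Omega_j\,\boldsymbol\sigma\cdot\mathbf eP$ has Hermitian part $(\boldsymbol\Omega_j\cdot\mathbf e)P$. Two steps with opposite beams reach almost every momentum within $2k$ of $\mathbf p$. By iteration there is a lost wave at almost every momentum.

The sum of two recoils has a continuous distribution. For almost every pair $\boldsymbol\kappa,\boldsymbol\kappa'$ there is therefore a lost wave at $2\mathbf k_j+\boldsymbol\kappa+\boldsymbol\kappa'$. Let it emit $\boldsymbol\kappa$, absorb from the beam opposite to $j$, acquiring a spin $\eta'\neq0$, and emit $\boldsymbol\kappa'$ with polarization $\mathbf e'$. It arrives at momentum $\mathbf k_j$. Absorption from any other beam ends outside the shell $|\mathbf p|=k$ and cannot interfere. Combining the last channels with coefficients $w_F$, the overlap with $\psi_\chi$ is proportional to

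$$\langle\chi|\,\boldsymbol\sigma\cdot\boldsymbol\Omega_j^*\;\boldsymbol\sigma\cdot\mathbf e'\,|\eta'\rangle . \tag{10}$$

In case (A), take $\chi$ with the nuclear state of $\eta'$. Then (10) is a nonzero linear form in $\mathbf e'$, because $\boldsymbol\sigma\cdot\boldsymbol\Omega_j|-\rangle$ and $\langle+|\boldsymbol\sigma\cdot\boldsymbol\Omega_j$ have the same components up to order and sign. In case (B), it equals $i\langle\chi|\boldsymbol\sigma\cdot(\boldsymbol\Omega_j\times\mathbf e')|\eta'\rangle$, and $\boldsymbol\Omega_j\times\mathbf e'$ spans the plane normal to $\boldsymbol\Omega_j$. Quantizing along $\boldsymbol\Omega_j$, it could vanish for all $\chi$ and $\mathbf e'$ only if $Q\sigma_+\eta'=Q\sigma_-\eta'=0$. For $I\ge1$, each sublevel of one hyperfine level couples to the other level through $\sigma_+$ or $\sigma_-$, so this would force $\eta'=0$. In both cases the overlap is nonzero for some choice, which contradicts the definition of a lost wave.

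The conclusion extends to any $\phi$ with $P\phi\ne0$, and the history can be chosen with recoils that are not all parallel. To see this, note that $P\boldsymbol\sigma\cdot\boldsymbol\Omega\,\boldsymbol\sigma\cdot\mathbf e\,\phi\not\equiv0$ for some Cartesian $\mathbf e$, since the combination $\mathbf e=\boldsymbol\Omega(\mathbf r)$ gives $(\boldsymbol\Omega\cdot\boldsymbol\Omega)P\phi$. We begin with two such emission–absorption steps, with non-parallel recoils, and continue as above.

The last step is a compactness argument of the kind used for Markov chains [17]. Because the recoils are not all parallel, their sum varies freely in three dimensions. Nearby histories thus give the final quasimomentum a positive density around $\mathbf q=0$. The overlap depends continuously on $\phi$, the initial quasimomentum, the history and $R$. These histories therefore supply a dark population bounded below, uniformly for nearby $\phi$ and small $q$ and $\varepsilon$.

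The amplitudes that emit cold photons form a compact set, because their kinetic energy is bounded. Finitely many families of histories then suffice, with at most $L$ emissions and duration at most $t_0$. By Eq. (8), for small enough $\delta$ and $\tau$, half of each overlap survives until time $t$. All terms in the quantum-jump expansion of $n(\mathbf q,t)$ are nonnegative. Each is counted at most $L$ times, once for each possible number of final emissions. This proves Eq. (7).

Suppose now that the molasses keeps emitting cold photons at a steady rate, as a cloud with stable temperature and fluorescence does. We assume this property and do not derive it. For $t\geq 2t_0$ and small $q^2+\varepsilon$, Eq. (7) then gives

$$n(\mathbf q,t)\ \ge\ c'\min\{\,t,\;(q^2+\varepsilon)^{-1}\}. \tag{11}$$

Without the leak, the phase-space density at the six momenta $\mathbf k_j$ grows without bound, so the molasses cannot settle into a thermal distribution. At late times the fraction of atoms with $q<q_1$ is at least proportional to $q_1$, whereas in a thermal cloud it is proportional to $q_1^3$. The $1/q^2$ profile is familiar from statistical models of sub-recoil cooling [18], and here it follows as a lower bound from the master equation. With a small leak, the attainable peak is at least proportional to $1/\varepsilon$, that is, to the 813-nm intensity.

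For weak light we can remove the assumption and give numbers. Take the dressed atom with $\varepsilon=0$, $W=1$, the 813-nm beam along $z$, and

$$\boldsymbol\Omega=\Omega_0\,(\cos ky,\ \cos kz,\ \cos kx).$$

Let the initial gas be Maxwellian at $T_0=bT_R$, with spin-summed phase-space density $n_0$ and spin populations proportional to $2^{-m_F}$. *For sufficiently weak light and a sufficiently long time, the gain $n/n_0$ near $\mathbf q=0$ exceeds any number smaller than*

$$g(b)=\frac{14}{27}\,\frac{e^{-5/(2b)}}{1-e^{-1/b}}. \tag{12}$$

*For any other initial spin state, the same holds with $1/4$ in place of $14/27$.*

At $\mathbf q=0$ the states $\psi_\chi$ are stationary, so their population is at least the time integral of the emission term in Eq. (2). We evaluate it in the secular limit [19]. Fix $s=\Omega_0^2t$ and expand in the light-induced terms. These are bounded, so the series converges uniformly in $\Omega_0$. A term that is off-diagonal in momentum during an interval $s'$ carries a phase $e^{-i\omega s'/\Omega_0^2}$, with $\omega\ne0$ for almost all recoils. By the Riemann–Lebesgue lemma it vanishes as $\Omega_0\to0$.

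What remains is a random walk with steps $\mathbf k_j-\boldsymbol\kappa$. Opposite beams have the same amplitude and polarization, and opposite recoils have the same polarizations. Given the spin history, the signs of all these vectors are therefore independent and unbiased. After $\ell$ steps the displacement $\mathbf X$ has zero mean and mean square $2\ell k^2$.

The next emission feeds the dark states from the momenta $\mathbf k_j-\mathbf k_l+\boldsymbol\kappa$, with nonnegative weights that are even in $\boldsymbol\kappa$. Averaging over the signs and using Jensen's inequality with $|\mathbf k_j-\mathbf k_l|\le2k$, the occupation of each such momentum obeys

$$n_0\,\overline{e^{-|\mathbf k_j-\mathbf k_l+\boldsymbol\kappa-\mathbf X|^2/2bk^2}}\ \ge\ n_0\,e^{-(2\ell+5)/2b}. \tag{13}$$

The sum $f$ of the weights is the population that one scattering feeds from a gas with unit, momentum-independent occupation. Emission from $|+\rangle$ leaves the electron in $\rho_s=\mathrm{diag}(1/3,2/3)$. With nuclear populations $\nu\propto2^{-m_I}$, the product $\rho_s\otimes\nu\propto2^{-m_F}$ commutes with $\Pi_F$. The spatially averaged absorption rate equals $\rho_s$ times a positive function of $m_I$, and the averaged light shift is diagonal in the same basis.

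Starting from $\rho_s\otimes\nu$, the time-integrated state therefore has an unpolarized electron. The excited state is $|\boldsymbol\Omega|^2|+\rangle\langle+|\otimes\nu/\langle|\boldsymbol\Omega|^2\rangle$, and emission restores $\rho_s\otimes\nu$. Since $\boldsymbol\sigma\cdot\boldsymbol\Omega|-\rangle=(\Omega_x-i\Omega_y)|+\rangle-\Omega_z|-\rangle$, every step has

$$f=\frac{\langle|\boldsymbol\Omega|^2(\Omega_x^2+\Omega_y^2+2\Omega_z^2)\rangle}{3\langle|\boldsymbol\Omega|^2\rangle^2}=\frac49\cdot\frac76=\frac{14}{27}. \tag{14}$$

For a general spin state, absorption from $|+\rangle$ and from $|-\rangle$ replaces the normalized excitation profile by ones proportional to $\Omega_z^2$ and $\Omega_x^2+\Omega_y^2$. These give $5/9$ and $1/2$, and their interference averages to zero. Resolving $F$ costs at most a factor of two, because $\sum_F\Pi_FA\Pi_F\ge A/2$ for any $A\ge0$. Hence $f\ge1/4$.

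Every step $\ell$ is eventually taken, since the averaged absorption rate is positive definite. Summing Eq. (13) over $\ell\ge0$ gives Eq. (12). At fixed $\Omega_0$ and $t$ the population is continuous in $\mathbf q$, so the gain extends to a neighborhood of $\mathbf q=0$.

For the temperatures of Ref. [3], the bound exceeds 2.0 at 40 μK and 4.9 at 80 μK. It grows as $0.52\,T_0/T_R$, and adiabatic compression raises $T_0$ at fixed $n_0$. Compressing first to 300 μK therefore gives a gain above 20. None of these gains relies on Sisyphus friction.

These results have clear limits. The constant in Eq. (7) is not explicit. The peaks described by Eq. (12) narrow as the light is weakened and hold a small fraction of the atoms. We have not shown a lower temperature for the whole cloud, nor a larger degenerate sample than in Ref. [3]. Trap forces and reabsorption, which matter in a dense cloud, are absent from the model.

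In real ⁶Li, each light also acts on the other ground level, 228 MHz away, and the dressing does not remove this. Its relative Lorentzian factor is $1.7\times10^{-4}$ on resonance and at most 0.03 at $5.4\,\Gamma$, against $1.2\times10^{-2}$ and 0.30 for $F'=1/2$. The dressing thus lowers the dominant leak factor by one to two orders of magnitude, and the gain of the real atom remains finite.

In conclusion, D₁ gray molasses with a common pattern for its two frequencies supports three-dimensional sub-recoil dark states in every alkali atom. Within Eq. (2), the second excited hyperfine level is the only obstacle to their stability, and in ⁶Li one auxiliary beam suppresses it. Once the leak is removed, a molasses that holds and keeps scattering from its atoms has no ceiling on its peak phase-space density. The most direct test would be to match the beat-note phases of the six beams in rubidium or cesium, where the leak is already small, and look for peaks at the momenta $\hbar\mathbf k_j$.

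---

[1] D. R. Fernandes *et al.*, Europhys. Lett. **100**, 63001 (2012).

[2] A. T. Grier *et al.*, Phys. Rev. A **87**, 063411 (2013).

[3] A. Burchianti *et al.*, Phys. Rev. A **90**, 043408 (2014); arXiv:1406.4788.

[4] F. Sievers *et al.*, Phys. Rev. A **91**, 023426 (2015).

[5] C. L. Satter, S. Tan, and K. Dieckmann, arXiv:1808.06836.

[6] J. Sebastian *et al.*, Phys. Rev. A **90**, 033417 (2014).

[7] A. Aspect *et al.*, Phys. Rev. Lett. **61**, 826 (1988).

[8] M. S. Shahriar *et al.*, Phys. Rev. A **48**, R4035 (1993); M. Weidemüller *et al.*, Europhys. Lett. **27**, 109 (1994).

[9] M. A. Ol'shanii and V. G. Minogin, Opt. Commun. **89**, 393 (1992); for $J=1\to0$, see Quantum Opt. **3**, 317 (1991).

[10] J. Lawall *et al.*, Phys. Rev. Lett. **75**, 4194 (1995).

[11] M. R. Doery *et al.*, Phys. Rev. A **51**, 2334 (1995).

[12] L. Caldwell *et al.*, Phys. Rev. Lett. **123**, 033202 (2019); arXiv:1812.07926.

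[13] F. Reiter and A. S. Sørensen, Phys. Rev. A **85**, 032111 (2012).

[14] S. Stellmer, B. Pasquiou, R. Grimm, and F. Schreck, Phys. Rev. Lett. **110**, 263003 (2013).

[15] D. S. Naik *et al.*, arXiv:1910.12849.

[16] M. S. Safronova, U. I. Safronova, and C. W. Clark, Phys. Rev. A **86**, 042505 (2012).

[17] S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability* (Springer, 1993).

[18] F. Bardou, J.-P. Bouchaud, A. Aspect, and C. Cohen-Tannoudji, *Lévy Statistics and Laser Cooling* (Cambridge University Press, 2002).

[19] E. B. Davies, Commun. Math. Phys. **39**, 91 (1974).
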